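\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Or}{\underline{o}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title{The decomposition theorem for fans by hyperplane cuts}
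\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The generalized $h$-vector of a rational convex polytope lists the
intersection cohomology Betti numbers of a toric variety (\cite{S2}).
A nonrational polytope has no such variety. P.~Bressler and V.~Lunts
(\cite{BL}) and, independently, G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler
and L.~Kaup (\cite{BBFK1}) replaced it by the category of flabby, locally
free sheaves on a fan. We call these sheaves \emph{pure}. The main theorem of
\cite{BL} is the decomposition theorem: \emph{the direct image of a pure
sheaf under a subdivision is pure, and therefore a direct sum of shifted
minimal sheaves.} It is one of the foundations of K.~Karu's proof of the Hard
Lefschetz theorem for arbitrary polytopes (\cite{K1}).

The difficulty is to show that the sections of a pure sheaf over a subdivided
cone form a free module. The proofs known to us (\cite{BL}, \cite{BBFK1}; see
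also \cite{F}, \cite{Br}, \cite{K2}) all take three steps:
\begin{enumerate}
\item orient the cones and form the cellular complex of the sheaf;
\item deduce from the homology of balls and spheres that this complex is a
resolution of the module of sections;
\item compute $\Ext$ or $\Tor$ of its terms, follow these groups along the
resolution, and apply a homological criterion for freeness.
\end{enumerate}

We give a proof with none of these steps. If the subdivision is cut out by a
hyperplane arrangement, we cut along one hyperplane at a time, and freeness
follows from a single short exact sequence. An arbitrary subdivision is
refined by an arrangement, and each minimal sheaf on it is a direct summand of
a direct image from the refinement. A summand of a free module is free, and
this finishes the proof. No algebraic topology is involved, and the algebra
consists of the lemmas of Nakayama and Schanuel.

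The ingredients have well-known sources. The short exact sequence is the one
by which M.~Hochster showed that constructible complexes are Cohen--Macaulay
(\cite{H}, \cite{S1}). Refinement by an arrangement is the usual proof of the
toric Chow lemma (\cite{D}). The splitting of a minimal sheaf off a direct
image is a standard \emph{consequence} of the decomposition theorem
(\cite{BL}, \cite{BBFK1}, \cite{F}). Our observation is that this splitting
reduces the theorem to the case of arrangements, where Hochster's induction
applies.

We also give a short proof of the second result of \cite{BL}, the duality for
pure sheaves, which includes Poincar\'e duality for complete fans. Here the
closest work is \cite{BBFK2}. Its authors avoid derived categories by
prescribing the stalks of the dual sheaf and using residues as restriction
maps, and we take both ideas from them. We write the dual as
$\mathcal Hom(\cM,\Omega)$ for one explicit sheaf $\Omega$, so that it is
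automatically a sheaf and biduality is the evaluation map. Its flabbiness
comes from one formula, modeled on the triangulation formula for canonical
forms of polytopes (\cite{ABL}). The pairing is an adaptation of M.~Brion's
summation formula for simplicial fans (\cite{B}).

\begin{remark}
The results proved here are Theorems 4.7, 5.3 and 5.5 of \cite{BL} (freeness,
structure and decomposition), and its duality Theorem 2.8 with the
self-duality of minimal sheaves and Poincar\'e duality. The numbers refer to
the preprint of February 2000. All are proved in their original generality,
and nothing is assumed from the papers on fans cited above. We do not treat
the duality on the whole derived category in \cite{BL}, nor the freeness
theorem of \cite{BBFK1} for quasi-convex fans whose support is not convex.
\end{remark}

The sections have the following contents.
\begin{itemize}
\item Section \ref{sec:summary} fixes the notation and states the theorems.
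\item Section \ref{sec:minimal} constructs the minimal sheaves and splits a
pure sheaf into them.
\item Section \ref{sec:cuts} proves the decomposition theorem.
\item Section \ref{sec:duality}, on which the earlier sections do not depend,
proves duality.
\end{itemize}

\section{Summary of results and methods}\label{sec:summary}

\subsection{Graded modules}
Let $V$ be a real vector space of dimension $n$, and let $A$ be the ring of
polynomial functions on $V$, with linear functions in degree $2$. For a convex
cone $C\subset V$ let $A_C$ be the ring of polynomial functions on
$\Span(C)$. Modules are graded and finitely generated. Maps have degree zero,
except that $\Hom$ and $\mathcal Hom$ include maps of all degrees. We put
$M(k)_j=M_{j+k}$ and $\overline M=M/A^+M$, where $A^+$ is the ideal generated
by the linear functions.

We use Nakayama's lemma in two standard forms: a map $M\to N$ is onto if
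$\overline M\to\overline N$ is onto, and a direct summand of a free module is
free.

\subsection{Pure sheaves}
A \emph{fan} $\Phi$ in $V$ is a finite set of pointed polyhedral cones, closed
under taking faces, in which any two cones meet in a common face. Its
\emph{support} $|\Phi|$ is the union of its cones, and $\Phi$ is
\emph{complete} if $|\Phi|=V$. We write $\Or$ for the zero cone, $d(\sigma)$
for the dimension of $\sigma$, and $\tau\le\sigma$ if $\tau$ is a face of
$\sigma$. The faces of $\sigma$ form the subfan $[\sigma]$, and its proper
faces form the subfan $\partial\sigma$.

The subfans are the open sets of a topology on $\Phi$, and the rings
$A_\sigma$ are the stalks of a sheaf $\cA_\Phi$. By a \emph{sheaf} we mean an
$\cA_\Phi$-module. Concretely, a sheaf $\cF$ consists of an $A_\sigma$-module
$\cF_\sigma$ for each cone and transitive $A$-linear restriction maps
$\cF_\sigma\to\cF_\tau$, $m\mapsto m|_\tau$, for $\tau\le\sigma$. For a subfan
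$U$, the module $\cF(U)$ consists of the compatible families
$(m_\sigma)_{\sigma\in U}$.

A sheaf is \emph{flabby} if every section over a subfan extends to $\Phi$.
Adding one cone at a time, we see that this holds exactly when all the maps
$\cF_\sigma\to\cF(\partial\sigma)$ are onto. A sheaf is \emph{locally free} if
each $\cF_\sigma$ is free over $A_\sigma$.

\begin{defn}
A sheaf is \emph{pure} if it is flabby and locally free. The category of pure
sheaves on $\Phi$ is denoted by $\fM(\cA_\Phi)$.
\end{defn}

Purity passes to direct summands and to restrictions to subfans. In
Section \ref{sec:minimal} we recall the \emph{minimal sheaf}
$\cL^\sigma_\Phi$ based at a cone $\sigma$. We put
$\cL_\Phi=\cL_\Phi^{\Or}$, $IH(\Phi)=\overline{\cL_\Phi(\Phi)}$ and
$ih_j(\Phi)=\dim IH^j(\Phi)$.

\begin{thm}\label{thm:structure}
Every pure sheaf on $\Phi$ is a finite direct sum of sheaves
$\cL^\sigma_\Phi(k)$ with $\sigma\in\Phi$ and $k\in\bbZ$. These sheaves are
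indecomposable and pairwise nonisomorphic.
\end{thm}

\subsection{Freeness and the decomposition theorem}

\begin{thm}\label{thm:free}
Let $\Psi$ be a fan with convex support $C$, and let $\cM$ be a pure sheaf on
$\Psi$. Then $\cM(\Psi)$ is a free $A_C$-module. In particular, it is a free
$A$-module if $\Psi$ is complete.
\end{thm}

A fan $\Psi$ \emph{subdivides} $\Phi$ if the two have the same support and each
cone of $\Phi$ is a union of cones of $\Psi$. Let $\pi:\Psi\to\Phi$ send a cone
to the smallest cone of $\Phi$ containing it. The direct image of a sheaf is
given by $(\pi_*\cF)(U)=\cF(\pi^{-1}U)$. Thus $\pi_*$ preserves flabbiness,
and
\begin{equation}\label{eq:stalk}
(\pi_*\cF)_\sigma=\cF(\Psi_\sigma),\qquad\text{where }
\Psi_\sigma=\{\rho\in\Psi:\rho\subset\sigma\}.
\end{equation}

\begin{thm}[Decomposition theorem]\label{thm:main}
Let $\pi:\Psi\to\Phi$ be a subdivision of an arbitrary fan, and let $\cM$ be a
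pure sheaf on $\Psi$. Then $R^i\pi_*\cM=0$ for $i>0$, and $\pi_*\cM$ is pure.
Hence $\pi_*$ is an exact functor $\fM(\cA_\Psi)\to\fM(\cA_\Phi)$, and
$\pi_*\cM$ is a direct sum of sheaves $\cL^\sigma_\Phi(k)$. Moreover,
$\cL_\Phi$ is a direct summand of $\pi_*\cL_\Psi$, so that $IH(\Phi)$ is a
direct summand of $IH(\Psi)$.
\end{thm}

\subsection{Duality}
Put $\omega=A\otimes\det V^*\simeq A(-2n)$, and fix an orientation of $V$.

\begin{thm}\label{thm:duality}
For every fan $\Phi$ there is an additive contravariant functor $\bbD$ from
$\fM(\cA_\Phi)$ to itself with the following properties.
\begin{enumerate}
\item $\bbD\circ\bbD$ is isomorphic to the identity functor.
\item $\bbD(\cL_\Phi^\sigma(k))\simeq\cL_\Phi^\sigma(-k-2d(\sigma))$. In
particular $\bbD\cL_\Phi\simeq\cL_\Phi$.
\item If $\Phi$ is complete, there is a perfect pairing of free $A$-modules
\[
\cM(\Phi)\otimes_A(\bbD\cM)(\Phi)\to\omega,
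\]
natural in the pure sheaf $\cM$.
\end{enumerate}
\end{thm}

\begin{cor}[Poincar\'e duality]\label{cor:PD}
If $\Phi$ is complete, then $ih_{n-j}(\Phi)=ih_{n+j}(\Phi)$ for all $j$. The
space $IH(\Phi)$ lies in even degrees between $0$ and $2n$, and
$ih_0(\Phi)=ih_{2n}(\Phi)=1$.
\end{cor}

\section{Minimal sheaves}\label{sec:minimal}

This section is formal. It is the usual argument with projective covers, and
its results are those of \cite[\S5.1]{BL} and \cite[\S2]{BBFK1}.

\subsection{Construction}
Fix $\sigma\in\Phi$. We define $\cL=\cL^\sigma_\Phi$ by induction on the
dimension of a cone. Put $\cL_\tau=0$ if $\tau\not\ge\sigma$, and
$\cL_\sigma=A_\sigma$. For $\tau>\sigma$ let $\cL_\tau$ be the free
$A_\tau$-module on a minimal set of homogeneous generators of
$\cL(\partial\tau)$, with its evident map onto $\cL(\partial\tau)$. Then $\cL$
is pure, and
\begin{equation}\label{eq:min}
\overline{\cL_\tau}\to\overline{\cL(\partial\tau)}
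\quad\text{is bijective for all }\tau\ne\sigma .
\end{equation}

\subsection{Splitting}

\begin{lemma}\label{lem:extend}
Let $\cM$ be locally free and let $\cN$ be flabby. Then a morphism
$\cM\to\cN$ defined over a subfan extends to $\Phi$.
\end{lemma}

\begin{proof}
Add one cone $\tau$ at a time, in order of dimension. The composite
$\cM_\tau\to\cM(\partial\tau)\to\cN(\partial\tau)$ lifts to $\cN_\tau$, because
$\cM_\tau$ is free and $\cN_\tau\to\cN(\partial\tau)$ is onto.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\cM$ be a pure sheaf which vanishes on $\partial\sigma$. If $A_\sigma(k)$
is a direct summand of $\cM_\sigma$, then $\cL^\sigma_\Phi(k)$ is a direct
summand of $\cM$.
\end{lemma}

\begin{proof}
Put $\cL=\cL^\sigma_\Phi(k)$. The inclusion of $A_\sigma(k)$ and the
projection onto it are morphisms $\cL\to\cM\to\cL$ over $[\sigma]$. Extend
both to $\Phi$ by Lemma \ref{lem:extend}. It suffices to show that their
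composite $e$ is an automorphism. It is the identity at $\sigma$. Let
$\tau\neq\sigma$, and assume by induction that $e$ is an automorphism over
$\partial\tau$. By \eqref{eq:min} and Nakayama's lemma, $e_\tau$ is onto. It
is then bijective, since $\cL_\tau$ is finite dimensional in each degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
If $\cM\neq0$ is pure, apply Lemma \ref{lem:split} to a minimal cone with
$\cM_\sigma\ne0$. The complementary summand is pure, and the sum of the ranks
of its stalks is smaller. The decomposition follows by induction.

If $\cL^\sigma_\Phi=\cM\oplus\cN$, then one summand, say $\cM$, has stalk
$A_\sigma$ at $\sigma$. By Lemma \ref{lem:split} it contains a copy of
$\cL^\sigma_\Phi$, and comparing ranks gives $\cN=0$. The same comparison
shows that $\cL^\sigma_\Phi$ does not depend on the choices made, up to
isomorphism. Finally, $\cL^\sigma_\Phi(k)$ determines $\sigma$ as the smallest
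cone with nonzero stalk, and this stalk determines $k$.
\end{proof}

\section{Hyperplane cuts and the decomposition theorem}\label{sec:cuts}

\subsection{Fans of arrangements}
We need the following case of Schanuel's lemma.

\begin{lemma}\label{lem:kernel}
Over a polynomial ring, let $Q=P'/K'$ with $P'$ and $K'$ free. Then the kernel
$K$ of any surjection from a free module $P$ onto $Q$ is free.
\end{lemma}

\begin{proof}
The fibre product $P\times_QP'$ maps onto $P'$ with kernel $K$, and onto $P$
with kernel $K'$. Both maps split, so $K\oplus P'\simeq K'\oplus P$. Thus $K$
is a summand of a free module.
\end{proof}

Let $h_1,\dots,h_r$ be linear functions spanning $V^*$. A \emph{block} is an
intersection of some of the $2r$ half-spaces $\{\pm h_i\ge0\}$; the empty
intersection $V$ is allowed. We say that $h_i$ \emph{cuts} a block if it takes
both positive and negative values there. The blocks cut by no $h_i$ are the
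cones of a complete fan $\Sigma$, the fan of the arrangement. Every block $C$
is the support of the subfan $\Sigma_C=\{\rho\in\Sigma:\rho\subset C\}$.

\begin{prop}\label{prop:cut}
If $C$ is a block and $\cN$ is a pure sheaf on $\Sigma_C$, then
$\cN(\Sigma_C)$ is a free $A_C$-module.
\end{prop}

\begin{proof}
We use induction on the number of functions $h_i$ which cut $C$. If there are
none, then $C\in\Sigma$, and $\cN(\Sigma_C)$ is the free module $\cN_C$.

Otherwise let $h=h_i$ cut $C$. Let $C_+$, $C_-$ and $C_0$ be the parts of $C$
where $h\ge0$, $h\le0$ and $h=0$. These are blocks cut by fewer functions. The
hyperplane $h=0$ meets the relative interior of $C$ and does not contain $C$,
so $A_{C_\pm}=A_C$ and $A_{C_0}=A_C/hA_C$. The fans $\Sigma_{C_+}$ and
$\Sigma_{C_-}$ have union $\Sigma_C$ and intersection $\Sigma_{C_0}$. As $\cN$
is flabby, the sequence
\[
0\to\cN(\Sigma_C)\to\cN(\Sigma_{C_+})\oplus\cN(\Sigma_{C_-})
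\to\cN(\Sigma_{C_0})\to0
\]
is exact. By induction the middle term is free over $A_C$, and the last term
is $P'/hP'$ for a free $A_C$-module $P'$. Apply Lemma \ref{lem:kernel}.
\end{proof}

\subsection{Arbitrary fans}

\begin{proof}[Proof of Theorem \ref{thm:free}]
The convex cone $C$ is polyhedral, since it is generated by the rays of
$\Psi$. Choose $h_1,\dots,h_r$ spanning $V^*$ and including defining
inequalities for $C$ and for every cone of $\Psi$. All these cones are then
blocks, so we have a subdivision $p:\Sigma_C\to\Psi$.

By Theorem \ref{thm:structure} we may assume that $\cM=\cL^\sigma_\Psi$.
Choose $\rho\in\Sigma_\sigma$ with $d(\rho)=d(\sigma)$, and let
$\cN=\cL^\rho_{\Sigma_C}$. The sheaf $p_*\cN$ is flabby, and its stalks
$(p_*\cN)_\tau=\cN(\Sigma_\tau)$ are free by Proposition \ref{prop:cut}. So it
is pure.

For reasons of dimension, $\rho$ is the only cone of $\Sigma_\sigma$ which
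contains $\rho$, and hence the only one at which $\cN$ is nonzero. Therefore
$p_*\cN$ vanishes on $\partial\sigma$ and has stalk $A_\rho=A_\sigma$ at
$\sigma$. By Lemma \ref{lem:split}, $\cM$ is a direct summand of $p_*\cN$.
Thus $\cM(\Psi)$ is a direct summand of $\cN(\Sigma_C)$, which is free over
$A_C$ by Proposition \ref{prop:cut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\cM$ is flabby, it has no higher direct images and $\pi_*\cM$ is
flabby. The fan $\Psi_\sigma$ in \eqref{eq:stalk} has convex support $\sigma$,
so $(\pi_*\cM)_\sigma$ is free over $A_\sigma$ by Theorem \ref{thm:free}.
Hence $\pi_*\cM$ is pure, and Theorem \ref{thm:structure} decomposes it. The
last assertion is Lemma \ref{lem:split} at the cone $\Or$, where
$\pi_*\cL_\Psi$ has stalk $\bbR$.
\end{proof}

\section{Residues and duality}\label{sec:duality}

\subsection{Boundaries and walls}\label{ss:walls}
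Let $\sigma\ne\Or$. Write $\Span(\sigma)=W\times\bbR$, with $(0,1)$ in the
relative interior of $\sigma$, and let $t$ be the last coordinate, so that
$A_\sigma=A_W[t]$. Then $\sigma$ is defined by inequalities $t\ge l_\tau$, one
for each facet $\tau$, with distinct $l_\tau\in W^*$. Its boundary is the
graph of $\max_\tau l_\tau$. The projection to $W$ is injective on the span of
each proper face, and we use it to \emph{regard $\partial\sigma$ as a complete
fan in $W$}.

A \emph{wall} of a complete fan is a cone of codimension one. Two maximal
cones containing a cone $\rho$ can be joined by a chain of maximal cones
containing $\rho$, in which neighbours share a wall: follow a generic segment
near a relative interior point of $\rho$. This gives a gluing rule.
\begin{itemize}
\item[(G)] On a complete fan, and so also on $\partial\sigma$, elements of the
stalks at the maximal cones which agree on all walls define a section.
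\end{itemize}

For each facet $\tau$ of $\sigma$, choose a linear function $x_\tau$ on
$\Span(\sigma)$ which has kernel $\Span(\tau)$ and is nonnegative on $\sigma$.
Put $\Delta_\sigma=\prod_\tau x_\tau$, with $\Delta_{\Or}=1$. For any sheaf
$\cF$ put
\[
K_\sigma(\cF)=\Ker\bigl(\cF_\sigma\to\cF(\partial\sigma)\bigr).
\]
Note that $\Delta_\sigma\cF_\sigma\subset K_\sigma(\cF)$.

\begin{lemma}\label{lem:costalk}
If $\cM$ is pure, then $K_\sigma(\cM)$ is free over $A_\sigma$.
\end{lemma}

\begin{proof}
This is clear for $\sigma=\Or$. Otherwise $Q=\cM(\partial\sigma)$ is free over
$A_W$ by Theorem \ref{thm:free}, so $P'=A_W[t]\otimes_{A_W}Q$ is free over
$A_\sigma$. Division with remainder shows that $t\otimes1-1\otimes t$ is
injective on $P'$ and has cokernel $Q$. Apply Lemma \ref{lem:kernel} to
$\cM_\sigma\to Q$.
\end{proof}

\subsection{The sheaf $\Omega$}
A \emph{density} on $\sigma$ is a rational function on $\Span(\sigma)$ times a
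Lebesgue measure on that space. We give the measure degree $2d(\sigma)$. The
polynomial densities form a module
$\omega_\sigma\simeq A_\sigma(-2d(\sigma))$. If $d(\sigma)=n$, the orientation
of $V$ identifies $\omega_\sigma$ with $\omega$.

Suppose that a density $\eta$ has at most a simple pole along a facet $\tau$.
Write $\eta=f\,\frac{dx_\tau}{x_\tau}\,\nu$, where $\nu$ is a Lebesgue measure
on $\Span(\tau)$ and $dx_\tau\,\nu$ is the product measure, and put
\[
\Res_\tau\eta=f|_\tau\,\nu .
\]
The residue does not depend on $x_\tau$ or $\nu$, and it is zero exactly when
$\eta$ has no pole along $\tau$. It changes sign if it is taken from the other
side of the hyperplane, that is, with $-x_\tau$ in place of $x_\tau$.

Let $\rho$ be a face of codimension two in $\sigma$, and let $\tau,\tau'$ be
the two facets containing it. Then
\begin{equation}\label{eq:res}
\Res_\rho\Res_\tau\eta=\Res_\rho\Res_{\tau'}\eta
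\qquad\text{for }\eta\in\Delta_\sigma^{-1}\omega_\sigma .
\end{equation}
Indeed, $\eta=f\,\frac{dx_\tau}{x_\tau}\frac{dx_{\tau'}}{x_{\tau'}}\,\nu$,
where the denominator of $f$ does not vanish identically on $\rho$, and both
sides equal $f|_\rho\,\nu$. No sign occurs, because we multiply measures.

\begin{defn}
By induction on dimension, put
\[
\Omega_\sigma=\{\eta\in\Delta_\sigma^{-1}\omega_\sigma:\
\Res_\tau\eta\in\Omega_\tau\text{ for every facet $\tau$ of $\sigma$}\}.
\]
By \eqref{eq:res} and (G), the residues of $\eta\in\Omega_\sigma$ form a
section over $\partial\sigma$. This defines the restriction maps of a sheaf
$\Omega$, and $K_\sigma(\Omega)=\omega_\sigma$.
\end{defn}

The definition involves only the linear structure of each cone. It is
therefore unaffected when $\partial\sigma$ is regarded as a fan in $W$.

\begin{lemma}\label{lem:int}
If $\Phi$ is complete and $\eta\in\Omega(\Phi)$, then the density
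$\int\eta:=\sum_{d(\sigma)=n}\eta_\sigma$ lies in $\omega$.
\end{lemma}

\begin{proof}
The sum has at most simple poles, along hyperplanes spanned by walls. Let $H$
be such a hyperplane. The maximal cones with a facet in $H$ come in pairs, one
pair for each wall $\tau\subset H$. The two cones of a pair lie on opposite
sides of $H$, so they contribute $\eta_\tau$ and $-\eta_\tau$ to the residue
along $H$. Hence there is no pole along $H$.
\end{proof}

\begin{prop}\label{prop:flabby}
The sheaf $\Omega$ is flabby.
\end{prop}

\begin{proof}
Let $\sigma\ne\Or$ and $\eta\in\Omega(\partial\sigma)$. Use the coordinates of
\S\ref{ss:walls}, with $x_\tau=t-l_\tau$, and regard each $\eta_\tau$ as a
density on $W$. Summing over the facets of $\sigma$, put
\[
\zeta=\sum_\tau\frac{dt\;\eta_\tau}{t-l_\tau}.
\]
Only the term indexed by $\tau$ can have a pole along $t=l_\tau$, so
$\Res_\tau\zeta=\eta_\tau$. It remains to show that $\Delta_\sigma\zeta$ is
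polynomial. Consider $\Delta_\sigma$ as a polynomial in $t$ over $A_W$, and
write
\[
\Delta_\sigma(t)-\Delta_\sigma(s)=(t-s)\sum_kq_ks^k,\qquad q_k\in A_W[t].
\]
Since $\Delta_\sigma(l_\tau)=0$, we get
\[
\Delta_\sigma\zeta=\sum_kq_k\,dt\sum_\tau l_\tau^k\eta_\tau .
\]
The section $t^k\eta\in\Omega(\partial\sigma)$ has components
$l_\tau^k\eta_\tau$. So each inner sum is polynomial, by Lemma \ref{lem:int}
for the complete fan $\partial\sigma$ in $W$.
\end{proof}

\subsection{The dual of a pure sheaf}

\begin{defn}
Put $\bbD\cM=\mathcal Hom_{\cA_\Phi}(\cM,\Omega)$. Its sections over a subfan
$U$ are the morphisms $\cM|_U\to\Omega|_U$.
\end{defn}

A morphism over $[\sigma]$ which vanishes over $\partial\sigma$ is just a map
$\cM_\sigma\to K_\sigma(\Omega)$. Hence
\begin{equation}\label{eq:KD}
K_\sigma(\bbD\cM)=\Hom(\cM_\sigma,\omega_\sigma).
\end{equation}

\begin{prop}\label{prop:stalk}
If $\cM$ is pure, then restriction to $K_\sigma(\cM)$ is an isomorphism
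\[
(\bbD\cM)_\sigma\to\Hom(K_\sigma(\cM),\omega_\sigma).
\]
\end{prop}

\begin{proof}
Write $K_\sigma=K_\sigma(\cM)$. A morphism over $[\sigma]$ is determined by its
values on $\cM_\sigma$, since $\cM_\sigma$ maps onto the stalks at all faces.
These are determined by its values on
$K_\sigma\supset\Delta_\sigma\cM_\sigma$, since $\Omega_\sigma$ is torsion
free. This proves injectivity.

We prove surjectivity by induction on $d(\sigma)$, the case $\sigma=\Or$ being
trivial. Given $\psi:K_\sigma\to\omega_\sigma$, extend it to $\cM_\sigma$ by
$\psi(m)=\Delta_\sigma^{-1}\psi(\Delta_\sigma m)$. Let $\tau$ be a facet. If
$m|_\tau=0$, then $(\Delta_\sigma/x_\tau)m\in K_\sigma$, so $\psi(m)$ has no
pole along $\tau$. Thus the formula
\begin{equation}\label{eq:psi}
\psi_\tau(m|_\tau)=\Res_\tau\psi(m)
\end{equation}
defines an $A_\tau$-linear map $\psi_\tau$ from $\cM_\tau$ to the densities on
$\tau$.

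An element $g\in K_\tau$ extends by zero to $\partial\sigma$, and then lifts
to some $m\in\cM_\sigma$. We have $x_\tau m\in K_\sigma$, so
$\psi_\tau(g)\in\omega_\tau$. By induction $\psi_\tau|_{K_\tau}$ comes from an
element $\varphi^\tau\in(\bbD\cM)_\tau$. It agrees with $\psi_\tau$ on all of
$\cM_\tau$, because $\Delta_\tau\cM_\tau\subset K_\tau$.

If $\rho=\tau\cap\tau'$ has codimension two in $\sigma$, then $\varphi^\tau$
and $\varphi^{\tau'}$ agree on $\cM_\rho$ by \eqref{eq:res} and
\eqref{eq:psi}, and hence over $[\rho]$. By (G) the $\varphi^\tau$ glue to a
morphism over $\partial\sigma$. Now \eqref{eq:psi} shows that $\psi$ maps
$\cM_\sigma$ to $\Omega_\sigma$ and extends this morphism to $[\sigma]$.
\end{proof}

\subsection{Biduality and Poincar\'e duality}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
Let $\cM$ be pure. Then $\bbD\cM$ is flabby by Proposition \ref{prop:flabby}
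and Lemma \ref{lem:extend}, applied in each degree. It is locally free by
Proposition \ref{prop:stalk} and Lemma \ref{lem:costalk}. So it is pure.

(1) By Proposition \ref{prop:stalk} for $\bbD\cM$ and by \eqref{eq:KD}, the
stalk at $\sigma$ of the evaluation morphism $\cM\to\bbD\bbD\cM$ is the
evaluation map
\[
\cM_\sigma\to\Hom(\Hom(\cM_\sigma,\omega_\sigma),\omega_\sigma).
\]
It is bijective because $\cM_\sigma$ is free.

(2) By (1), the sheaf $\bbD(\cL^\sigma_\Phi(k))$ is indecomposable. It
vanishes on $\partial\sigma$, and its stalk at $\sigma$ is
$\Hom(A_\sigma(k),\omega_\sigma)\simeq A_\sigma(-k-2d(\sigma))$. Apply
Lemma \ref{lem:split}.

(3) Put $\langle m,\varphi\rangle=\int\varphi(m)$. This pairing is natural in
$\cM$, and both modules are free by Theorem \ref{thm:free}. We must show that
each $\psi\in\Hom(\cM(\Phi),\omega)$ equals $\langle\,\cdot\,,\varphi\rangle$
for exactly one $\varphi$.

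For a maximal cone $\sigma$, extension by zero embeds $K_\sigma(\cM)$ in
$\cM(\Phi)$, and $\langle m,\varphi\rangle=\varphi_\sigma(m)$ on this
submodule. So the germ of $\varphi$ at $\sigma$ must be the element
$\varphi^\sigma\in(\bbD\cM)_\sigma$ which corresponds to
$\psi|_{K_\sigma(\cM)}$ under Proposition \ref{prop:stalk}. This proves
uniqueness. These elements satisfy
\begin{equation}\label{eq:sum}
\psi(m)=\sum_{d(\sigma)=n}\varphi^\sigma(m_\sigma)
\qquad\text{for all }m\in\cM(\Phi).
\end{equation}
Indeed, this holds on $\bigoplus_{d(\sigma)=n}K_\sigma(\cM)$, and
multiplication by $\prod_{d(\sigma)=n}\Delta_\sigma$ maps $\cM(\Phi)$ into
that submodule.

It remains to glue the $\varphi^\sigma$. Let $\tau=\sigma\cap\sigma'$ be a
wall, and let $g\in K_\tau(\cM)$. By flabbiness there is $m\in\cM(\Phi)$ with
$m_\tau=g$ which is zero at every cone other than $\tau$, $\sigma$ and
$\sigma'$. By \eqref{eq:sum}, the density
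$\varphi^\sigma(m_\sigma)+\varphi^{\sigma'}(m_{\sigma'})$ is polynomial. Its
residue along $\tau$, taken from the side of $\sigma$, is
$\varphi^\sigma(g)-\varphi^{\sigma'}(g)$, which is therefore zero. By
Proposition \ref{prop:stalk}, $\varphi^\sigma$ and $\varphi^{\sigma'}$ have the
same restriction to $\tau$. Now (G) gives the required $\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:PD}]
By parts (2) and (3) of the theorem, the free module $\cL_\Phi(\Phi)$ is
isomorphic to $\Hom(\cL_\Phi(\Phi),A(-2n))$. Comparing the degrees of basis
elements gives $ih_j(\Phi)=ih_{2n-j}(\Phi)$. Induction with \eqref{eq:min}
shows that $\cL_\Phi$ lies in even nonnegative degrees, and that its part of
degree zero is the constant sheaf $\bbR$. The other assertions follow.
\end{proof}

\end{document}
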